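\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[shortlabels]{enumitem}
\definecolor{brightmaroon}{rgb}{0.76,0.13,0.28}
\newcommand{\defin}[1]{\emph{\color{brightmaroon}#1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newcommand{\rn}[1]{\chi_{#1\text{-}\mathrm{vr}}}
\newcommand{\lrn}{\rn{\ell}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\rtd}{rtd}
\DeclareMathOperator{\pr}{pr}

\title{\MakeUppercase{Vertex Ranking of Minor-Closed Classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A colouring of the vertices of a graph with integers is an $\ell$-vertex-ranking if, on every path with at most $\ell$ edges, the largest colour appears only once. We determine, up to a constant factor, how many colours this requires in every proper minor-closed class. For every infinite such class and every fixed $\ell\ge2$, the worst $n$-vertex graph in the class needs $\Theta(\log n/\log^{(t)}n)$ colours. Here $\log^{(t)}$ is the $t$-times iterated logarithm, and $t$ is the largest integer such that the class contains all graphs of rooted $2$-treedepth at most $t$. In particular, the answer for $K_h$-minor-free graphs is $\Theta(\log n/\log^{(h-1)}n)$. The best previous upper bound for general minor-closed classes was $O(\log n)$. We also show that $o(\log n)$ colours suffice in every class of bounded expansion, and that a subgraph-closed class is nowhere dense if and only if $n^{o(1)}$ colours suffice for every fixed $\ell$.
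\end{abstract}

\section{Introduction}

An \defin{$\ell$-vertex-ranking} of a graph $G$ is a function $\varphi:V(G)\to\{1,\ldots,k\}$ that has a unique maximum on every path of $G$ with at most $\ell$ edges. It is equivalent to ask for a unique maximum on every connected subgraph of diameter at most $\ell$ \cite{BDJM}. The least possible $k$ is the \defin{$\ell$-vertex-ranking number} $\lrn(G)$. As $\ell$ grows, this parameter moves from the chromatic number ($\ell=1$) to the treedepth ($\ell=\infty$). For a graph class $\cG$, let $\lrn(\cG,n)$ be the maximum of $\lrn(G)$ over the $n$-vertex graphs in $\cG$. Throughout, $\log x:=\max\{1,\log_2x\}$ and $\log^{(t)}$ is the $t$-fold iterate of $\log$.

Already for $\ell=2$, the ranking number is unbounded on very sparse graphs, and its growth depends on the kind of sparsity. Karpas, Neiman, and Smorodinsky \cite{KNS} showed that trees need $\Theta(\log n/\log\log n)$ colours, that $O(\log n)$ colours suffice in any proper minor-closed class, and that $2$-degenerate graphs can need $\Omega(n^{1/3})$. Iacono, Micek, Morin, and Reed \cite{IMMR} matched the last bound up to a logarithmic factor. Bose, Dujmovi\'c, Javarsineh, and Morin \cite{BDJM} found the order of growth for graphs of bounded treewidth and, using product structure, for graphs on a fixed surface. Table~\ref{table} lists these results.

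\begin{table}[t]
\centering
\small
\begin{tabular}{|l|c|l|}\hline
Graph class & Number of colours & Ref.\\\hline
Trees ($\ell=2$) & $\Theta(\log n/\log^{(2)}n)$ & \cite{KNS}\\
Treewidth $\le t$ & $\Theta(\log n/\log^{(t+1)}n)$ & \cite{BDJM}\\
Simple treewidth $\le t$ & $\Theta(\log n/\log^{(t)}n)$ & \cite{BDJM}\\
Planar, or bounded genus & $\Theta(\log n/\log^{(3)}n)$ & \cite{BDJM}\\
$X$-minor-free, $X$ an apex graph & $O(\log n/\log^{(c)}n)$ for some $c=c(X)$ & \cite{BDJM}\\
$X$-minor-free & $O(\log n)$ & \cite{KNS}\\
$d$-degenerate, $d\ge2$ ($\ell=2$) & $\Omega(n^{1/3})$ and $O(n^{1/3}\log n)$ & \cite{KNS,IMMR}\\\hline\hline
$K_h$-minor-free, $h\ge3$ & $\Theta(\log n/\log^{(h-1)}n)$ & Theorem~\ref{clique}\\
$K_{s,s'}$-minor-free, $s'\ge s\ge1$ & $\Theta(\log n/\log^{(s)}n)$ & Theorem~\ref{main}\\
$X$-minor-free, $X$ has an edge & $\Theta(\log n/\log^{(\rtd_2(X)-1)}n)$ & Theorem~\ref{main}\\
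Bounded expansion & $O(\log n/\log^{(c)}n)$ for some $c=c(\cG,\ell)$ & Corollary~\ref{sparse}\\
Nowhere dense & $n^{o(1)}$ & Corollary~\ref{sparse}\\\hline
\end{tabular}
\caption{Previous results (top) and new results (bottom), for fixed $\ell\ge2$.}
\label{table}
\end{table}

The starting point of this paper is the gap for proper minor-closed classes recorded in \cite[Table~1]{IMMR}. The product structure used in \cite{BDJM} is available only for minor-closed classes that exclude an apex graph. Even for $K_6$-minor-free graphs, the best upper bound has remained $O(\log n)$. Our first result closes the gap for every complete graph.

\begin{thm}\label{clique}
For any fixed $h\ge3$ and $\ell\ge2$, the class $\cG$ of $K_h$-minor-free graphs satisfies $\lrn(\cG,n)=\Theta(\log n/\log^{(h-1)}n)$.
\end{thm}

Theorem~\ref{clique} is a special case of a classification of all proper minor-closed classes. To \defin{attach} a graph $Y$ at a vertex $v$ is to add a new copy of $Y$ and make every vertex of this copy adjacent to $v$. Let $\cR_1$ be the class of edgeless graphs. Let $\cR_{t+1}$ consist of the subgraphs of those graphs that can be built from a single vertex by repeatedly attaching members of $\cR_t$. Thus $\cR_2$ is the class of forests. The least $t$ with $X\in\cR_t$ is the \defin{rooted $2$-treedepth} $\rtd_2(X)$, a minor-monotone parameter introduced by Hodor, La, Micek, and Rambaud \cite{HLMR1,HLMR2}. The class $\cR_t$ is closed under disjoint union, it contains $K_t$, and its members have treewidth at most $t-1$.

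\begin{thm}\label{main}
Let $\cG$ be a proper minor-closed class that contains arbitrarily large graphs, and let $t$ be the largest integer such that $\cR_t\subseteq\cG$. Then, for every fixed $\ell\ge2$,
\[
  \lrn(\cG,n)=\Theta\left(\frac{\log n}{\log^{(t)}n}\right)\enspace.
\]
\end{thm}

So the iterated logarithms found in \cite{BDJM} are the only growth rates that occur, and the rate does not depend on $\ell$. Excluding a single graph $X$ with at least one edge gives $t=\rtd_2(X)-1$. Theorem~\ref{clique} follows because $\rtd_2(K_h)=h$. Similarly, $\rtd_2(K_{s,s'})=s+1$ for $s'\ge s$. Graphs on a fixed surface include all of $\cR_3$ and exclude some $K_{3,s'}$, which accounts for their three logarithms.

The lower bound in Theorem~\ref{main} is essentially the construction of \cite{BDJM}. The new part is the upper bound. We organize its proof as an induction on rich models, following \cite{grid,HLMR1,HLMR2}, where this method is used to bound weak colouring numbers and related parameters. Each step of that induction costs a factor of the radius. For us the radius is a constant and the issue is the dependence on $n$, so a different inductive step is needed. It is provided by a local-to-global principle (Lemma~\ref{local-global}). In a minor-free graph, if every $m$-vertex subgraph of bounded diameter can be ranked with $O(\log m/\log^{(t-1)}m)$ colours, then the whole graph can be ranked with $O(\log n/\log^{(t)}n)$ colours.

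If one does not insist on the right number of logarithms, then a separate and much shorter argument applies far beyond minor-closed classes. It uses the weak colouring number $\wcol_\ell$, defined in Section~\ref{prelim}.

\begin{thm}\label{weak}
Every $n$-vertex graph $G$ with $\wcol_\ell(G)\le\omega$ satisfies
\[
  \lrn(G)=O\left(\frac{\omega^3\log n}{\log^{(\omega)}n}\right)\enspace,
\]
where $\omega$ is a positive integer and the implied constant is absolute.
\end{thm}

This locates the boundary between the slow growth of Theorem~\ref{main} and the polynomial growth seen for degenerate graphs.

\begin{cor}\label{sparse}
Let $\cG$ be a class of graphs that is closed under taking subgraphs.
\begin{enumerate}[(i),nosep]
\item If $\cG$ has bounded expansion, then for every $\ell$ there is a $c$ with $\lrn(\cG,n)=O(\log n/\log^{(c)}n)$.
\item If $\cG$ is nowhere dense, then $\lrn(\cG,n)\le n^{o(1)}$ for every fixed $\ell$.
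\item If $\cG$ is not nowhere dense, then $\lrn(\cG,n)=\Omega(\sqrt n)$ for some fixed $\ell$.
\end{enumerate}
\end{cor}

By Theorem~\ref{main}, no single value of $c$ works for all classes in (i). Theorem~\ref{main} is proved in Sections~\ref{proof} and~\ref{lg}. Theorem~\ref{weak} and Corollary~\ref{sparse} are proved in Section~\ref{wcol}.

\section{Preliminaries}\label{prelim}

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. The length of a path is its number of edges. A non-empty vertex set is \defin{connected} if it induces a connected subgraph. We write $K_1\oplus Y$ for the graph obtained by attaching $Y$ at a single vertex. Define
\[
  f_t(n):=\max_{1\le m\le n}\frac{\log m}{\log^{(t)}m}\enspace.
\]
Then $f_t$ is non-decreasing, $f_t\ge f_1=1$, and $f_t(n)=\Theta(\log n/\log^{(t)}n)$ for fixed $t$.

Given a linear order on $V(G)$ and a vertex $u$, let $W(u)$ be the set of vertices $w$ such that some path of length at most $\ell$ from $u$ to $w$ has $w$ as its smallest vertex. Note that $u\in W(u)$. The \defin{weak colouring number} $\wcol_\ell(G)$ is the minimum, over all orders, of $\max_u|W(u)|$.

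The next lemma collects the facts we need about excluded minors.

\begin{lem}\label{facts}
For every $h$ there is a positive integer $a$ such that every $K_h$-minor-free graph $G$ has the following properties.
\begin{enumerate}[(i),nosep]
\item $G$ has at most $a|G|$ edges.
\item For every $b\ge1$ there is a set $Z$ of at most $|G|/b$ vertices such that every component of $G-Z$ has at most $ab^2$ vertices.
\item $\wcol_\ell(G)$ is bounded by a function of $h$ and $\ell$.
\item $G$ has a tree decomposition in which every bag $B$ has a subset $A$, with $|A|\le a$, such that for all $q$, every ball of radius $q$ in $G-A$ contains at most $a(2q+1)$ vertices of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is due to Mader \cite{Mader}, part (ii) is the recursive form of the separator theorem of Alon, Seymour, and Thomas \cite{AST}, and for (iii) see \cite{vdH,Zhu}.

For (iv), we use the Graph Minor Structure Theorem \cite{RS16} together with the layered treewidth bound of Dujmovi\'c, Morin, and Wood \cite{DMW} for almost-embeddable graphs. They give a tree decomposition of $G$ in which every torso $Q$ has a set $A$ of at most $a$ vertices such that $Q-A$ has layered treewidth at most $a$. Here a torso is the subgraph induced by a bag, with its intersection with each adjacent bag made into a clique. The layered treewidth bound means that $Q-A$ has a tree decomposition, and a partition into a sequence of layers, such that every edge lies within two consecutive layers and every bag has at most $a$ vertices in each layer.

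Add $A$ to every bag of this decomposition of $Q-A$. Since every clique lies in a bag, the resulting decompositions of the torsos can be joined into a tree decomposition of $G$. A path in $G-A$ between two vertices of $Q$ yields a path in $Q-A$ that is no longer, because each excursion out of $Q$ can be replaced by an edge. Hence the vertices of $Q$ in a ball of radius $q$ in $G-A$ lie in $2q+1$ consecutive layers.
\end{proof}

We will often colour only some of the vertices. A \defin{partial $\ell$-ranking} of a graph $H$ with $k$ colours is a function $\varphi:V(H)\to\{0,1,\ldots,k\}$ such that, on every path of length at most $\ell$, either $\varphi$ is identically zero or $\varphi$ has a unique maximum. It \defin{covers} a set $S$ if it is positive on $S\cap V(H)$; it may be positive elsewhere too. Let $\lrn(H,S)$ be the least number of colours in a partial $\ell$-ranking of $H$ that covers $S$. Thus $\lrn(H,V(H))=\lrn(H)$. A colouring of a subgraph of $H$ is always extended to $H$ by zero.

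\begin{obs}[Stacking]\label{stack}
Let $\varphi_j:V(H)\to\{0,\ldots,k_j\}$ for $j\in\{1,\ldots,m\}$. Suppose that, for every path $\Pi$ of length at most $\ell$, the first of these functions that is not identically zero on $\Pi$, if there is one, has a unique maximum on $\Pi$. Then $H$ has a partial $\ell$-ranking with $k_1+\cdots+k_m$ colours that covers every vertex at which some $\varphi_j$ is positive.
\end{obs}

\begin{proof}
Give $v$ the colour $\varphi_j(v)+k_{j+1}+\cdots+k_m$ for the least $j$ with $\varphi_j(v)>0$, and the colour $0$ if there is no such $j$.
\end{proof}

For $S\subseteq V(G)$ and $y\in V(G)\setminus S$, the \defin{projection} $\pr_\ell(y,S)$ is the set of $z\in S$ such that some path of length at most $\ell$ from $y$ to $z$ has no vertex in $S$ other than $z$. Let $c:\mathbb N\to\mathbb N$. We say that $S$ is \defin{$c$-closed} in $G$ if $|\pr_\ell(y,S)|\le c(\ell)$ for all $\ell$ and all $y\in V(G)\setminus S$. We say that $S$ is \defin{$(t,c)$-tame} in $G$ if it is $c$-closed and
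\[
  \lrn(H,S)\le c(\ell)f_t(|H|)\qquad\text{for all $\ell$ and all non-empty subgraphs $H$ of $G$.}
\]

\begin{obs}\label{union}
If $S\cap V(C)$ is $(t,c)$-tame in every component $C$ of $G$, then $S$ is $(t,c)$-tame in $G$. If $S_0$ is $(t,c_0)$-tame in $G$ and $S_1$ is $(t,c_1)$-tame in $G-S_0$, then $S_0\cup S_1$ is $(t,c_0+c_1)$-tame in $G$.
\end{obs}

\begin{proof}
The first statement is immediate. For the second, the projection of $y$ onto $S_0\cup S_1$ is contained in the union of its projection onto $S_0$ in $G$ and its projection onto $S_1$ in $G-S_0$. Given a subgraph $H$, apply Observation~\ref{stack} to a partial ranking of $H$ that covers $S_0$, followed by one of $H-S_0$ that covers $S_1$.
\end{proof}

\section{The Proof}\label{proof}

We begin with the lower bound. The construction is that of Bose et al.\ \cite{BDJM}, with parameters chosen for brevity. We include it to show that it lies in $\cR_t$.

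\begin{lem}\label{lower}
For every fixed $t\ge1$, $\rn{2}(\cR_t,n)=\Omega(\log n/\log^{(t)}n)$.
\end{lem}

\begin{proof}
This is trivial for $t=1$. For $t\ge2$ we show, by induction on $t$, that for every $k$ there is a graph $G\in\cR_t$ with $\rn{2}(G)>k$ and $\log|G|=O(k\log^{(t-1)}k)$. The lemma follows by taking $k=\lfloor\varepsilon\log n/\log^{(t)}n\rfloor$ for a small constant $\varepsilon>0$ and adding isolated vertices.

Let $Y\in\cR_{t-1}$ satisfy $\rn{2}(Y)\ge p$. Let $G_0$ be a single root vertex. To obtain $G_{i+1}$, attach $k$ copies of $Y$ at a new root, and make each vertex of these copies the root of its own copy of $G_i$. Then $G_i\in\cR_t$ and $|G_i|\le(k|Y|+1)^i$.

We claim that in every $2$-vertex-ranking of $G_i$ with colours $1,\ldots,k$, the root has colour greater than $ip$. This holds for $i=0$. In $G_{i+1}$, each of the $k$ copies of $Y$ at the root uses at least $p$ colours, all greater than $ip$. So each has a vertex of colour at least $(i+1)p$. If the root had colour at most $(i+1)p$, then the root and these $k$ neighbours would need $k+1$ distinct colours. This proves the claim, so $G:=G_{\lceil k/p\rceil}$ has $\rn{2}(G)>k$.

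For $t=2$, take $Y=K_1$ and $p=1$. For $t\ge3$, take $p=\lceil\log k\rceil$ and, by induction, $Y$ with $\log|Y|=O(p\log^{(t-2)}p)$. Then
\[
  \log|G|=O\big((k/p)(\log k+\log|Y|)\big)=O(k\log^{(t-1)}k)\enspace.\qedhere
\]
\end{proof}

We turn to the upper bound. A \defin{model} of $X$ in $G$ is a family $(B_x:x\in V(X))$ of disjoint connected sets, called branch sets, with an edge between $B_x$ and $B_y$ whenever $xy\in E(X)$. Let $\cF$ be a family of connected sets in $G$. As in \cite{HLMR1}, the model is \defin{$\cF$-rich} if every branch set contains a member of $\cF$. A set \defin{hits} $\cF$ if it intersects every member of $\cF$. The statement that we prove by induction is the following.

\begin{prop}\label{rich}
For all $t,h\ge1$ and every $X\in\cR_{t+1}$ there is a function $c$ with the following property. If $G$ is $K_h$-minor-free, $\cF$ is a family of connected sets in $G$, and $G$ has no $\cF$-rich model of $X$, then some set that is $(t,c)$-tame in $G$ hits $\cF$.
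\end{prop}

The extra logarithm in the inductive step comes from the next lemma, whose proof is deferred to Section~\ref{lg}.

\begin{lem}[Local to global]\label{local-global}
For all $t\ge2$, $h\ge1$, and $c:\mathbb N\to\mathbb N$ there is a function $c'$ with the following property. Let $G$ be $K_h$-minor-free and let $S$ be $c$-closed in $G$. Suppose that
\begin{equation}\label{local}
  \rn{q}(H,S)\le c(q)f_{t-1}(|H|)
\end{equation}
for all $q\ge1$ and all connected subgraphs $H$ of $G$ of diameter at most $q$. Then $S$ is $(t,c')$-tame in $G$.
\end{lem}

We first treat graphs $X$ that are built with a single attachment.

\begin{lem}\label{apex}
Let $t\ge1$ and, if $t\ge2$, assume that Proposition~\ref{rich} holds for $t-1$. Then it holds for $t$ whenever $X=K_1\oplus Y$ with $Y\in\cR_t$.
\end{lem}

\begin{proof}
By Observation~\ref{union} we may assume that $G$ is connected. Let $Y^+\in\cR_t$ be $Y$ together with one isolated vertex. All constants and functions below depend only on $t$, $h$, and $Y$.

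\paragraph{The layers.}
We construct a partition $L_0,L_1,\ldots$ of $V(G)$. Write $O_i:=L_0\cup\cdots\cup L_{i-1}$ and $G_i:=G-O_i$. Along with $L_i$ we choose sets $S_i\subseteq V(G_i)$ and $U_i\subseteq L_i\cap S_i$. Start with $L_0=U_0=S_0=\{v_0\}$ for any vertex $v_0$.

Suppose that $i\ge1$, that $O_i$ is connected, and that $O_i\ne V(G)$. Let $\cF_i$ be the family of connected sets in $G_i$ that contain a member of $\cF$ and have a neighbour in $O_i$. Then $G_i$ has no $\cF_i$-rich model of $Y^+$. Indeed, adding $O_i$ to the branch set of the extra vertex would give an $\cF$-rich model of $K_1\oplus Y$. We choose a set $S_i\subseteq V(G_i)$ that hits $\cF_i$ as follows.
\begin{itemize}
\item If $t\ge2$, then $S_i$ is the set given by Proposition~\ref{rich} for $t-1$. It is $(t-1,c_0)$-tame in $G_i$, for a function $c_0\ge1$ that does not depend on $i$.
\item If $t=1$, then $Y^+$ is edgeless, so $\cF_i$ has no $r+1$ disjoint members, where $r:=|Y|$. Consider the tree decomposition of $G$ from Lemma~\ref{facts}(iv). By the standard packing and covering property of subtrees of a tree \cite{RS5}, the union of at most $r$ bags hits $\cF_i$. Let $S_i$ be the intersection of this union with $V(G_i)$, and let $A_i$ be the union of the sets $A$ belonging to these bags. Then $|A_i|\le ra$, $A_i\cap V(G_i)\subseteq S_i$, and
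\begin{equation}\label{thin}
  \text{every ball of radius $q$ in $G-A_i$ has at most $ra(2q+1)$ vertices of $S_i$.}
\end{equation}
It follows that $S_i$ is $c_0$-closed in $G_i$, with $c_0(\ell):=ra(2\ell+2)$. We also set $A_0:=\{v_0\}$.
\end{itemize}
Let $R_i$ be the vertex set of the component of $G-S_i$ that contains $O_i$. Let $U_i\subseteq S_i$ be the set of vertices outside $R_i$ that have a neighbour in $R_i$, and put $L_i:=(R_i\cup U_i)\setminus O_i$. Then $O_{i+1}=R_i\cup U_i$ is connected and contains every neighbour of $O_i$. In particular $L_i$ is non-empty, so the process ends with a partition of $V(G)$. By construction,
\begin{equation}\label{edges}
  \text{every edge between different layers goes from $U_i$ to $L_{i+1}$ for some $i$.}
\end{equation}
Sets whose indices are out of range are taken to be empty. Define
\[
  S:=\bigcup_i\big(S_i\cap(L_i\cup L_{i+1})\big)\enspace.
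\]
Thus $S\cap L_i=(S_{i-1}\cup S_i)\cap L_i$, and $S$ contains every $U_i$.

\paragraph{$S$ hits $\cF$.}
Let $F\in\cF$ and let $L_i$ be the first layer that meets $F$. Suppose that $F$ misses $U_i$. Then $i\ge1$ and $F\subseteq R_i\setminus O_i$. Since $R_i$ is connected, the component of $G[R_i\setminus O_i]$ that contains $F$ has a neighbour in $O_i$. Its vertex set is then a member of $\cF_i$ that misses $S_i$, a contradiction.

\paragraph{$S$ is closed.}
Let $y\in L_i\setminus S$, and consider a path from $y$ whose last vertex $z$ is its only vertex in $S$. By \eqref{edges}, all of its other vertices are in $L_i$, and $z\in U_{i-1}\cup L_i$. Choose $j\in\{i-1,i\}$ with $z\in S_j$, taking $j=i-1$ if $z\in U_{i-1}$. The path lies in $G_j$, and $z$ is its only vertex in $S_j$. Hence $|\pr_\ell(y,S)|\le2c_0(\ell)$.

\paragraph{$S$ is tame when $t\ge2$.}
Let $H$ be a connected subgraph of diameter at most $q$. By \eqref{edges}, $H$ lies in $L_i\cup\cdots\cup L_{i+q}$ for some $i$, so $S\cap V(H)\subseteq S_{i-1}\cup\cdots\cup S_{i+q}$. For each $j\in\{i-1,\ldots,i+q\}$ that indexes a layer, let $\varphi_j$ be a partial $q$-ranking of $H\cap G_j$ that covers $S_j$ and has at most $c_0(q)f_{t-1}(|H|)$ colours.

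Let $\Pi$ be a path of length at most $q$ in $H$, and let $\varphi_j$ be the first of these functions that is not identically zero on $\Pi$. Then $\Pi$ meets $G_j$. If $\Pi$ were not contained in $G_j$, then by \eqref{edges} it would contain a vertex of $U_{j-1}$. In that case $j-1\ge i$ and $\varphi_{j-1}$ is positive at this vertex, contrary to the choice of $j$. So $\Pi$ lies in $G_j$, and $\varphi_j$ has a unique maximum on it. By Observation~\ref{stack},
\[
  \rn{q}(H,S)\le(q+2)c_0(q)f_{t-1}(|H|)\enspace.
\]
Lemma~\ref{local-global} now shows that $S$ is $(t,c')$-tame for a suitable $c'$.

\paragraph{$S$ is tame when $t=1$.}
Since $f_1=1$ and partial rankings restrict to subgraphs, it is enough to bound $\lrn(G,S)$ by a function of $\ell$. Let
\[
  A^*:=\bigcup_{|i-j|\le2\ell+1}(A_i\cap L_j)\enspace.
\]
Each layer has at most $(4\ell+3)ra$ vertices of $A^*$, so each ball of radius $\ell$ in $G$ has a bounded number of them. We can therefore colour $A^*$ greedily, with a bounded number of colours, so that vertices at distance at most $\ell$ in $G$ get different colours.

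Now consider a ball of radius $\ell$ in $G-A^*$ centred in $L_j$. It lies in $L_{j-\ell}\cup\cdots\cup L_{j+\ell}$, so its vertices in $S$ belong to sets $S_i$ with $j-\ell-1\le i\le j+\ell$. For each such $i$, the ball avoids $A_i$. By \eqref{thin}, it contains at most $(2\ell+2)ra(2\ell+1)$ vertices of $S$. So we can also colour $S\setminus A^*$ with a bounded number of colours so that vertices at distance at most $\ell$ in $G-A^*$ get different colours. Apply Observation~\ref{stack} to these two colourings, in this order.
\end{proof}

The remaining step, which handles one attachment at a time, is adapted from \cite{HLMR1}.

\begin{proof}[Proof of Proposition~\ref{rich}]
We use induction on $t$, so Lemma~\ref{apex} is available. Replacing $X$ by a supergraph, we may assume that $X$ is built from a single vertex by attaching members of $\cR_t$. We use a second induction on the number of attachments. If there are none, then $X=K_1$, so $\cF$ is empty and the empty set will do.

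Otherwise, $X$ is obtained from a graph $X'$, for which the proposition holds, by attaching some $Y\in\cR_t$ at a vertex $v$. Let $Y^*\in\cR_t$ be the disjoint union of $|X'|$ copies of $Y$. Let $\cF'$ be the family of connected sets $F$ such that $G[F]$ contains an $\cF$-rich model of $K_1\oplus Y^*$.

We claim that $G$ has no $\cF'$-rich model of $X'$. Suppose that $(B_x:x\in V(X'))$ is one. It is $\cF$-rich, and $G[B_v]$ contains an $\cF$-rich model $\mathcal M$ of $K_1\oplus Y^*$. For each neighbour $x$ of $v$ in $X'$, take a path in $G[B_v]$ that starts at a vertex with a neighbour in $B_x$ and stops at its first vertex in a branch set of $\mathcal M$. There are fewer than $|X'|$ such paths, so they miss all the branch sets of some copy of $Y$. Replace $B_v$ by the union of these paths, the branch sets of $\mathcal M$ in which they end, and the branch set of $K_1$ in $\mathcal M$. This union is connected. Together with the untouched copy of $Y$, we obtain an $\cF$-rich model of $X$. This contradiction proves the claim.

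By induction, there is a set $S_0$ that hits $\cF'$ and is $(t,c_0)$-tame in $G$. Then $G-S_0$ contains no $\cF$-rich model of the connected graph $K_1\oplus Y^*$. By Lemma~\ref{apex}, there is a set $S_1$ that is $(t,c_1)$-tame in $G-S_0$ and hits all members of $\cF$ that miss $S_0$. By Observation~\ref{union}, $S_0\cup S_1$ is the required set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The class $\cG$ contains all edgeless graphs and excludes some $K_h\in\cR_h$, so $t$ is well defined and $t\ge1$. The lower bound follows from Lemma~\ref{lower}, since $\cR_t\subseteq\cG$ and $\lrn\ge\rn{2}$.

For the upper bound, choose $X\in\cR_{t+1}\setminus\cG$. Let $G\in\cG$, and let $\cF$ consist of all one-vertex subsets of $V(G)$. Since $G$ has no model of $X$, Proposition~\ref{rich} gives a $(t,c)$-tame set that hits $\cF$, where $c$ depends only on $\cG$. This set must be $V(G)$, so $\lrn(G)\le c(\ell)f_t(|G|)$.
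\end{proof}

\section{From Small Diameter to the Whole Graph}\label{lg}

In this section we prove Lemma~\ref{local-global}. Its hypotheses pass to subgraphs, so it suffices to show that $\lrn(G,S)=O(f_t(n))$, where $n:=|G|$. We fix $\ell$, and all implied constants depend only on $t$, $h$, $c$, and $\ell$. Let $a$ be as in Lemma~\ref{facts}. Fix an order on $V(G)$ with $|W(u)|\le\omega$ for all $u$, where $\omega=O(1)$.

As in \cite{IMMR}, we work in rounds, and the set of surviving vertices shrinks in each round. Here it shrinks by a factor of order $b$, where $b$ is a small power of $\log n$. Vertices in sparse regions go to a top palette that is shared by all rounds. The other vertices are close to a small set of hubs. We cut them into pieces with $O(b^2)$ vertices and show that most pieces are close to only a bounded number of hubs. This is what allows us to apply \eqref{local}.

An \defin{$m$-fan} from a vertex $y$ to a set $T$ consists of $m$ paths from $y$ to $T$, with lengths between $1$ and $\ell$, that are pairwise disjoint apart from $y$.

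\begin{lem}\label{fans}
Let $T\subseteq V(G)$ and let $m\ge2\omega$ be an integer.
\begin{enumerate}[(i),nosep]
\item At most $2\omega|T|/m$ vertices have an $m$-fan to $T$.
\item If more than $m^\ell$ vertices of $T$ are within distance $\ell$ of $y$, then some vertex within distance $\ell$ of $y$ has an $m$-fan to $T$.
\item If no vertex outside $T$ has an $m$-fan to $T$, then $|\pr_\ell(y,T)|\le m^\ell$ for all $y\notin T$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider an $m$-fan from $y$ to $T$. The smallest vertex of each of its paths is in $W(y)$, so $y$ is the smallest vertex on all but at most $\omega$ of them. Hence $y\in W(z)$ for at least $m/2$ vertices $z\in T$. Since $\sum_{z\in T}|W(z)|\le\omega|T|$, this gives (i).

For (ii), take a path of length at most $\ell$ from $y$ to each of the vertices in question. Take a breadth-first search tree of the union of these paths, rooted at $y$, and prune it until all of its leaves are in $T$. This tree has height at most $\ell$ and more than $m^\ell\ge\sum_{i=0}^\ell(m-1)^i$ vertices. So some vertex $x$ has at least $m$ children, and $x$ has an $m$-fan to $T$.

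For (iii), suppose that the projection is larger, and repeat this argument with the paths that define it. Every vertex of $T$ in the tree is then a leaf, so $x\notin T$, a contradiction.
\end{proof}

From now on, let $m:=\max\{4\omega,c(\ell)+1\}$ and $p:=m^\ell$. A set $T$ is \defin{saturated} if no vertex outside $T$ has an $m$-fan to $T$. All projections onto a saturated set have size at most $p$, by Lemma~\ref{fans}(iii). The set $S$ is saturated, because stopping each path of a fan at its first vertex in $S$ would give a projection of size at least $m$. The next lemma is a nested version of the closure lemma of Drange et al.\ \cite{Drange}.

\begin{lem}\label{saturate}
If $T$ is saturated and $Z\subseteq T$, then there is a saturated set $T'$ with $Z\subseteq T'\subseteq T$ and $|T'|\le2|Z|$.
\end{lem}

\begin{proof}
Start with $Z$ and, for as long as possible, add a new vertex that has an $m$-fan to the current set. Since $T$ is saturated, the current set stays inside $T$. The final set $T'$ is saturated, and every added vertex has an $m$-fan to it. By Lemma~\ref{fans}(i), $|T'|-|Z|\le2\omega|T'|/m\le|T'|/2$.
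\end{proof}

We can now describe one round.

\begin{lem}\label{round}
Let $T\subseteq S$ be saturated and let $b\ge2\omega$ be an integer. Then $T$ can be partitioned into three (possibly empty) sets $T'$, $P$, and $U$ such that
\begin{enumerate}[(i),nosep]
\item $T'$ is saturated and $|T'|=O(|T|/b)$;
\item each vertex of $P$ is within distance $\ell$ of at most $b^{5\ell}$ vertices of $T$; and
\item $G-(T'\cup P)$ has a partial $\ell$-ranking with $O(f_{t-1}(b))$ colours that covers $U$.
\end{enumerate}
\end{lem}

\begin{proof}
A \defin{link} is a path of length between $1$ and $\ell$ whose ends are in $T$ and whose other vertices are not. For each pair of vertices that are joined by a link, choose one such link. Let $J$ be the union of $T$ and the chosen links.

Consider a chosen link with smallest vertex $y$, and name its ends $u$ and $v$ so that $u\ne y$. Then $y\in W(u)$, and either $v=y$ or $v\in\pr_\ell(y,T)$. So there are at most $\omega p|T|$ chosen links, and $|J|=O(|T|)$.

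\paragraph{Pieces.}
By Lemma~\ref{facts}(ii), there is a set $Z\subseteq V(J)$ of size $O(|T|/b)$ such that each component of $J-Z$ has at most $ab^2$ vertices. We call these components \defin{pieces}. Let
\[
  Z':=(Z\cap T)\cup\bigcup_{y\in Z\setminus T}\pr_\ell(y,T)\enspace.
\]
Then $Z'\subseteq T$ and $|Z'|=O(|T|/b)$. A chosen link with neither end in $Z'$ avoids $Z$, and therefore lies in a single piece.

\paragraph{Hubs and cells.}
A \defin{hub} is a vertex that has a $b^5$-fan to $T$. By Lemma~\ref{fans}(i), the number $N$ of hubs is $O(|T|/b^5)$. Run a breadth-first search in $G$, to depth $\ell$, from all hubs simultaneously. This gives disjoint trees of height at most $\ell$, one rooted at each hub, that together contain every vertex within distance $\ell$ of a hub. We call these trees \defin{cells}. A piece is \defin{bad} if it meets at least $2a$ cells, and \defin{good} otherwise.

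\paragraph{There are $O(b^2N)$ bad pieces.}
At most $N$ pieces contain a hub. Let $M$ be the number of bad pieces that do not. For each such piece $C$, choose $2a$ cells that it meets. In each of these cells, take a vertex of $C$ that is closest to the root, and call the path from its parent to the root a \defin{tail} of $C$. A tail of $C$ has at most $\ell$ vertices, is disjoint from $C$, and has a vertex adjacent to $C$.

The tails have at most $2a\ell M$ vertices in total, counted with multiplicity. So at most $M/2$ vertices lie on more than $4a\ell$ tails. The pieces are disjoint, so at least $M/2$ of our $M$ pieces contain no such vertex. Each of these pieces meets at most $\Delta:=4a^2\ell b^2$ tails. Form a digraph on them, with an arc from $C$ to $C'$ if $C$ meets a tail of $C'$. Its out-degrees are at most $\Delta$, so it has an independent set of size $M'\ge M/(4\Delta+2)$. Select the pieces in this set, along with their tails. No selected piece meets a selected tail.

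Contract each selected piece to a vertex. In each cell, contract the root and all selected tails to a vertex. These sets are connected and pairwise disjoint, so we obtain a minor of $G$ with $M'+N$ vertices and at least $2aM'$ edges. By Lemma~\ref{facts}(i), $2aM'\le a(M'+N)$. Thus $M'\le N$ and $M=O(b^2N)$, as claimed.

\paragraph{The partition.}
The bad pieces have $O(b^4N)=O(|T|/b)$ vertices in total. Apply Lemma~\ref{saturate} to the set consisting of $Z'$ and all vertices of $T$ in bad pieces. The resulting set $T'$ satisfies (i). Let $P$ be the set of vertices in $T\setminus T'$ that are in no cell. By Lemma~\ref{fans}(ii), $P$ satisfies (ii). Let $U:=T\setminus(T'\cup P)$. Each vertex of $U$ lies in a cell and in a good piece.

\paragraph{Colouring $U$.}
Fix a good piece $C$ and let $U_C:=U\cap V(C)$. Let $H_C$ be the union of the chosen links with both ends in $U_C$ and the paths, within cells, from the vertices of $U_C$ to their hubs. Then $|H_C|\le(\ell+1)ab^2$. Every vertex of $H_C$ is within distance $2\ell$, in $H_C$, of one of fewer than $2a$ hubs. A shortest path has at most $4\ell+1$ vertices within distance $2\ell$ of any one hub. So every component of $H_C$ has diameter at most
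\[
  q:=\max\{2a(4\ell+1),\ \ell^2+2\ell\}\enspace.
\]
Applying \eqref{local} to each component gives a partial $q$-ranking $\psi$ of $H_C$ that covers $U_C\subseteq S$ and has $O(f_{t-1}(b))$ colours.

The graph $H_C$ contains only some of the paths of $G$, so we transfer the colours of $\psi$ to $U_C$. For $u\in U_C$, let $D_u$ consist of $u$ and the internal vertices of all chosen links from $u$ to other vertices of $U_C$. Let $y_u$ be a vertex of $D_u$ at which $\psi$ is largest, and note that $\psi(y_u)\ge\psi(u)>0$. A vertex of $T$ is in at most one set $D_u$, and a vertex $y\notin T$ is in $D_u$ only if $u\in\pr_\ell(y,T)$. So we can choose numbers $\iota(u)\in\{1,\ldots,p\}$ such that $\iota(u)\ne\iota(u')$ whenever $u\ne u'$ and $y_u=y_{u'}$. Set
\[
  \varphi(u):=p\,(\psi(y_u)-1)+\iota(u)\enspace.
\]
Do this for every good piece, and let $\varphi$ be zero outside $U$. This uses $O(f_{t-1}(b))$ colours.

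To check (iii), let $\Pi$ be a path of length at most $\ell$ in $G-(T'\cup P)$ that meets $U$. Let $u_0,\ldots,u_r$ be its vertices in $T$, in order. They all belong to $U$, and $r\le\ell$. Consecutive ones are joined by a link, and hence by a chosen link. Since $Z'\subseteq T'$, they all lie in the same set $U_C$. Let $D:=D_{u_0}\cup\cdots\cup D_{u_r}$. The graph $H_C[D]$ contains the chosen links between consecutive vertices $u_i$, so it is connected and has diameter at most $\ell^2+2\ell\le q$.

Suppose that $\varphi$ attains its maximum on $\Pi$ at two distinct vertices $u$ and $u'$. Then $\iota(u)=\iota(u')$, so $y_u\ne y_{u'}$. Moreover, $\psi(y_u)=\psi(y_{u'})$ is the maximum of $\psi$ on $D$. A shortest path from $y_u$ to $y_{u'}$ in $H_C[D]$ now contradicts the fact that $\psi$ is a partial $q$-ranking.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local-global}]
Let $b:=\lfloor(\log n)^{1/(10\ell)}\rfloor$. If $n$ is bounded, then we can give all vertices different colours. So we may assume that $b$ is large enough for Lemma~\ref{round} to apply and to give $|T'|\le|T|/\sqrt b$. Start with $T_0:=S$ and, while $T_j$ is non-empty, use Lemma~\ref{round} to partition it into $T_{j+1}$, $P_j$, and $U_j$. Let $\varphi_j$ be the partial ranking of $G-(T_{j+1}\cup P_j)$ that covers $U_j$. The number of rounds is $O(\log n/\log b)$.

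Colour $P:=\bigcup_jP_j$ greedily, in order of decreasing $j$, so that vertices at distance at most $\ell$ in $G$ get different colours. When a vertex of $P_j$ is coloured, all previously coloured vertices are in $T_j$. By Lemma~\ref{round}(ii), $b^{5\ell}\le\sqrt{\log n}$ colours suffice.

Apply Observation~\ref{stack} to this colouring of $P$, followed by the functions $\varphi_j$ in order of decreasing $j$. Its hypothesis holds for paths that meet $P$. For any other path, if $\varphi_j$ is the first function that is not identically zero on it, then the path avoids $P$ and every $U_{j'}$ with $j'>j$. So it lies in $G-(T_{j+1}\cup P_j)$, as required. Finally, $\log b=\Theta(\log\log n)$ and $t\ge2$, so $\log^{(t-1)}b=\Theta(\log^{(t)}n)$. Therefore
\[
  \lrn(G,S)\le\sqrt{\log n}+O\left(\frac{\log n}{\log b}\cdot\frac{\log b}{\log^{(t-1)}b}\right)=O\left(\frac{\log n}{\log^{(t)}n}\right)\enspace.\qedhere
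\]
\end{proof}

\section{Weak Colouring Numbers}\label{wcol}

The proof of Theorem~\ref{weak} is independent of Sections~\ref{proof} and~\ref{lg}. We assign a level to each vertex and offer palettes at $\omega$ widely separated scales. Each vertex in $W(u)\setminus\{u\}$ rules out at most one scale for $u$, so some scale is always available.

\begin{proof}[Proof of Theorem~\ref{weak}]
Fix an order with $|W(u)|\le\omega$ for all $u$, and draw an arc $u\to w$ for each $w\in W(u)\setminus\{u\}$. Arcs point to smaller vertices, and each vertex has at most $\omega-1$ outgoing arcs. Working from the largest vertex to the smallest, define weights
\[
  \mu(w):=1+\frac{1}{2\omega}\sum_{u\to w}\mu(u)\enspace.
\]
Summing over $w$ gives $\sum\mu\le n+\frac12\sum\mu$, so $1\le\mu(w)\le2n$.

Let $\alpha:=\max\{1,\lfloor\frac14\log^{(\omega)}n\rfloor\}$ and $m:=\log_2(2n)/\alpha$. The \defin{level} of $v$ is $\lambda(v):=\lfloor\log_2\mu(v)/\alpha\rfloor$, which lies in $[0,m]$. The \defin{gap} of an arc $u\to w$ is the integer $\lambda(w)-\lambda(u)$. If this gap is less than an integer $g\ge0$, then $\mu(u)>2^{-\alpha g}\mu(w)$. So, by the definition of $\mu(w)$,
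\begin{equation}\label{gap}
  \text{each vertex has at most $2\omega\,2^{\alpha g}$ incoming arcs of gap less than $g$.}
\end{equation}

First suppose that $\log^{(\omega)}n\ge4$. Define $s_0:=0$ and $s_i:=2^{\alpha s_{i-1}}$ for $i\in\{1,\ldots,\omega\}$. The $\omega$ intervals $[s_{i-1},s_i)$ are disjoint. So each vertex $u$ has a \defin{scale} $i(u)\in\{1,\ldots,\omega\}$ such that no arc leaving $u$ has its gap in $[s_{i(u)-1},s_{i(u)})$. Let $\pi(u)$ be the least multiple of $s_{i(u)}$ that is greater than $\lambda(u)$. Group the vertices into \defin{blocks} according to the pair $(\pi(u),i(u))$. Give the blocks disjoint palettes, ordered lexicographically by this pair.

Say that two vertices in a block of scale $i$ \defin{conflict} if there is an arc between them, or if they both have arcs of gap less than $s_{i-1}$ to a common vertex. By \eqref{gap}, each vertex conflicts with at most $(\omega-1)(2\omega s_i+1)<2\omega^2s_i$ smaller vertices. So we can colour the block greedily, with $2\omega^2s_i$ colours, so that conflicting vertices get different colours.

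Suppose that this is not an $\ell$-vertex-ranking. Then there is a path of length at most $\ell$ whose distinct ends $u$ and $v$ both have the largest colour on the path. They lie in the same block, say of scale $i$. Let $w$ be the smallest vertex of the path in the fixed order, so $w\in W(u)\cap W(v)$. If $w\in\{u,v\}$, then $u$ and $v$ conflict. Otherwise $u\to w$ and $v\to w$. If the gap of $u\to w$ were at least $s_i$, then
\[
  \pi(w)>\lambda(w)\ge\lambda(u)+s_i\ge\pi(u)\enspace,
\]
and $w$ would have a larger colour than $u$. So this gap is less than $s_i$ and, by the choice of scale, less than $s_{i-1}$. The same holds for $v\to w$, so again $u$ and $v$ conflict. This is a contradiction.

There are at most $m/s_i+1$ blocks of scale $i$, so the number of colours is at most $2\omega^3(m+s_\omega)$. To bound $s_\omega$, let $x_i:=4\alpha s_i$. Then $4\le x_1\le\log^{(\omega)}n$ and $x_{i+1}\le x_i2^{x_i/4}\le2^{x_i}$. Hence $x_\omega\le\log n$ and $s_\omega\le m$. The number of colours is thus at most $4\omega^3m=O(\omega^3\log n/\log^{(\omega)}n)$.

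Now suppose that $\log^{(\omega)}n<4$, so $\alpha=1$. Use the levels themselves as blocks, in increasing order. Let two vertices of a level conflict if there is an arc between them, or if they both have arcs of gap less than $1$ to a common vertex. By \eqref{gap}, each level needs $O(\omega^2)$ colours. An arc of positive gap points to a larger colour, so the same argument shows that we get an $\ell$-vertex-ranking. It has $O(\omega^2\log n)$ colours, which is within the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sparse}]
If $\cG$ has bounded expansion, then $\wcol_\ell$ is bounded on $\cG$ for every $\ell$ \cite{Zhu}. If $\cG$ is nowhere dense, then $\wcol_\ell(G)\le|G|^{o(1)}$ on $\cG$ for every $\ell$ \cite{NO}. So (i) and (ii) follow from Theorem~\ref{weak}.

If $\cG$ is not nowhere dense, then there is an $r\ge0$ such that, for every $k$, the graph obtained from $K_k$ by subdividing each edge $r$ times is in $\cG$ \cite{NO}. This graph has $O(k^2)$ vertices. Assign the subdivision vertices of each edge to one of its ends. This gives $k$ disjoint, pairwise adjacent, connected sets of radius at most $r$. In any $(4r+1)$-vertex-ranking, the largest colours of these sets are pairwise distinct, so at least $k$ colours are needed. Since $\cG$ is closed under taking subgraphs, we can pad with isolated vertices to reach any given $n$. This proves (iii).
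\end{proof}

\begin{thebibliography}{99}

\bibitem{AST}
N.~Alon, P.~Seymour, and R.~Thomas.
A separator theorem for graphs with an excluded minor and its applications.
In \emph{Proc.\ 22nd ACM Symposium on Theory of Computing}, pages 293--299, 1990.

\bibitem{BDJM}
P.~Bose, V.~Dujmovi\'c, M.~Javarsineh, and P.~Morin.
Asymptotically optimal vertex ranking of planar graphs.
arXiv:2007.06455, 2020.

\bibitem{Drange}
P.~G.~Drange, M.~Dregi, F.~V.~Fomin, S.~Kreutzer, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, F.~Reidl, F.~S\'anchez Villaamil, S.~Saurabh, S.~Siebertz, and S.~Sikdar.
Kernelization and sparseness: the case of dominating set.
In \emph{Proc.\ 33rd Symposium on Theoretical Aspects of Computer Science}, 2016.

\bibitem{grid}
V.~Dujmovi\'c, R.~Hickingbotham, J.~Hodor, G.~Joret, H.~La, P.~Micek, P.~Morin, C.~Rambaud, and D.~R.~Wood.
The grid-minor theorem revisited.
arXiv:2307.02816, 2023.

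\bibitem{DMW}
V.~Dujmovi\'c, P.~Morin, and D.~R.~Wood.
Layered separators in minor-closed graph classes with applications.
\emph{J.\ Combin.\ Theory Ser.\ B}, 127:111--147, 2017.

\bibitem{vdH}
J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz.
On the generalised colouring numbers of graphs that exclude a fixed minor.
\emph{European J.\ Combin.}, 66:129--144, 2017.

\bibitem{HLMR1}
J.~Hodor, H.~La, P.~Micek, and C.~Rambaud.
Weak coloring numbers of minor-closed graph classes.
arXiv:2407.04588, 2024.

\bibitem{HLMR2}
J.~Hodor, H.~La, P.~Micek, and C.~Rambaud.
Centered colorings and weak coloring numbers in minor-closed graph classes.
arXiv:2603.13097, 2026.

\bibitem{IMMR}
J.~Iacono, P.~Micek, P.~Morin, and B.~Reed.
Vertex ranking of degenerate graphs.
arXiv:2404.16340, 2024.

\bibitem{KNS}
I.~Karpas, O.~Neiman, and S.~Smorodinsky.
On vertex rankings of graphs and its relatives.
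\emph{Discrete Math.}, 338(8):1460--1467, 2015.

\bibitem{Mader}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Math.\ Ann.}, 174:265--268, 1967.

\bibitem{NO}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
On nowhere dense graphs.
\emph{European J.\ Combin.}, 32(4):600--617, 2011.

\bibitem{RS5}
N.~Robertson and P.~D.~Seymour.
Graph minors.\ V.\ Excluding a planar graph.
\emph{J.\ Combin.\ Theory Ser.\ B}, 41(1):92--114, 1986.

\bibitem{RS16}
N.~Robertson and P.~D.~Seymour.
Graph minors.\ XVI.\ Excluding a non-planar graph.
\emph{J.\ Combin.\ Theory Ser.\ B}, 89(1):43--76, 2003.

\bibitem{Zhu}
X.~Zhu.
Colouring graphs with bounded generalized colouring number.
\emph{Discrete Math.}, 309(18):5562--5568, 2009.

\end{thebibliography}

\end{document}
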